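# Elastic collisions and phase shift of sine-Gordon-like solitons in a spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the collision law of the sine-Gordon-like solitons recently observed in a spin-1 Bose-Einstein condensate. For constant total density, we prove that a symmetric kink-anti-kink collision is elastic to all orders in the quadratic Zeeman shift, and we obtain its phase shift through next-to-leading order. For the solitons selected by phase imprinting, $\delta x\simeq\ell\,[\ln(c_s/v)-1.370\,v/c_s]$, where $\ell$ is their width, $v$ their speed and $c_s$ the spin speed of sound. The logarithm has half its sine-Gordon coefficient. Without adjustable parameters, the formula gives 5.6 µm for the measured shift of $(6.3\pm0.6)$ µm, where the sine-Gordon model gives 14.8 µm.

*Introduction*—Solitons leave a collision displaced from their original trajectories. This phase shift tests an effective field theory more sharply than the soliton profile does, since different theories can share the same profile.

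Deller *et al.* [1] recently measured the phase shift of magnetic domain walls in a ferromagnetic spin-1 Bose-Einstein condensate (BEC). The walls have the shape of sine-Gordon (sG) kinks and collide almost elastically. However, the effective sG theory [2] overestimates their shift by more than a factor of two. Agreement required a refitted coupling, whose origin was left open.

Exact moving walls are known for one ratio of the interaction constants [3,4], and their collisions have been studied numerically [5]. Spin dynamics in condensates is also known to obey a Landau-Lifshitz (LL) equation [6]. Its bound pairs of walls, called bions [7], have now been produced in a spin-1 BEC [8]. Collective-coordinate equations for LL wall pairs were derived in Refs. [9,10]. To our knowledge, none of these works gives the shift measured in Ref. [1].

In this letter, we calculate that shift, with a proven error estimate, and show that the collision is elastic to all orders. The proof combines high-order approximate solutions with an energy estimate, a strategy used by Martel and Merle [11] and, for $\phi^6$ kinks, by Moutinho [12].

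*Model*—We use the notation of Ref. [1]: $M$ is the atomic mass, $n$ the density, $q>0$ the quadratic Zeeman shift, and $c_0$ and $c_1<0$ are the interaction constants. The imprinted states satisfy $\psi_1=\psi_{-1}$ and are described by the unit vector

$$\mathbf m=(n_0-n_1-n_{-1},\;2Q_{yz},\;F_x)/n .$$

We take $n$ to be constant, as is appropriate for $^{87}$Rb, where $|c_1|/c_0\approx0.005$. The individual populations remain free. The mean-field equations then reduce to (App. A)

$$\partial_t\mathbf m=\mathbf m\times\mathbf B,\qquad \mathbf B=\mathbf m''+m_3\mathbf e_3+\varepsilon\,\mathbf e_1,\qquad \varepsilon=\frac{q}{2n|c_1|}. \tag{1}$$

Lengths are in units of $\ell=\hbar/\sqrt{4Mn|c_1|}$ and velocities in units of $c_s=\hbar/2M\ell$. This is the easy-axis LL equation in a transverse field. Its energy is

$$H=\tfrac12\int\left[\mathbf m'^2+1-m_3^2-2\varepsilon m_1+\varepsilon^2\right]dx ,$$

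and its ground states are $(\varepsilon,0,\pm\sqrt{1-\varepsilon^2})$.

*Motion of a single soliton*—For small $\varepsilon$, Eq. (1) has exact travelling walls $\mathbf W_\phi(x-vt)$, labelled by an internal angle $\phi$ (App. C):

$$\mathbf W_\phi(y)=(\cos\phi\,\operatorname{sech}y,\ \sin\phi\,\operatorname{sech}y,\ \tanh y)+O(\varepsilon),$$

$$v(\phi)=\frac{\pi\varepsilon}{2}\sin\phi+(\beta-1)\varepsilon^2\sin\phi\cos\phi+O(\varepsilon^3), \tag{2}$$

$$\beta=\frac{\pi^2}{8}+\frac{7\zeta(3)}{4}-\frac12\approx2.837 .$$

The leading term is familiar from uniaxial ferromagnets [13]. Imprinting the spinor phase rotates $\mathbf m$ about $\mathbf e_1$, which selects $\phi=\pm\pi/2+O(\varepsilon)$. In physical units,

$$|v|=\frac{\pi}{2}\,\frac{\ell q}{\hbar}\,[1+O(\varepsilon^2)] . \tag{3}$$

This exceeds the relation $|v|=\ell q/\hbar$ of Ref. [1] by a factor $\pi/2$. There, the spin continuity equation was evaluated at the core of an undeformed kink, where the current gradient vanishes. A moving wall is deformed at order $\varepsilon$. This produces a gradient $(\pi/2-1)\varepsilon\sin\phi$, of the same order as the source term.

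*Kink-anti-kink collisions*—Fix $0<\phi_0<\pi$ and an integer $N\ge2$. Set $v=v(\phi_0)$, $\Lambda=\ln(1/\varepsilon)$ and $T=3N\Lambda/v$. With $\phi_+=\phi_0$ and $\phi_-=2\pi-\phi_0$, the states

$$\mathbf P_\pm(x)=\mathbf W_{\phi_\pm}\!\left(|x|-vT-\delta/2\right)$$

describe an incoming ($-$) and an outgoing ($+$) pair with the same speed. If $\mathbf P_-$ evolves into $\mathbf P_+$ in the time $2T$, each soliton has advanced by $\delta$ relative to free motion. In this convention the sG model gives $\delta=2\sqrt{1-v^2}\ln(1/v)$.

Our main result is the following. Solutions are understood to be smooth, with square-integrable derivatives.

**Theorem.** *There are constants $C$ and $p$, depending only on $\phi_0$ and $N$, such that for every sufficiently small $\varepsilon$ there is a number $\delta$ with the following properties. Every solution of Eq. (1) that is even in $x$ and has $\eta=\|\mathbf m(-T)-\mathbf P_-\|_{H^1}\le\varepsilon^{3/2}$ satisfies*

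$$\|\mathbf m(T)-\mathbf P_+\|_{H^1}\le C\Lambda^p\,(\eta+\varepsilon^N). \tag{4}$$

*The phase shift is*

$$\delta=\ln\frac{1}{v\sin\phi_0}-\left[\frac34+\frac{7\zeta(3)-6}{2\pi^2}\right](\pi-\phi_0)\,v+O(\varepsilon^2\Lambda^p). \tag{5}$$

Since $N$ is arbitrary, the collision is elastic to all orders in $q$. For $\phi_0=\pi/2$, Eq. (5) becomes

$$\boxed{\ \delta x\simeq\ell\left[\ln\frac{c_s}{v}-\left(\frac{3\pi}{8}+\frac{7\zeta(3)-6}{4\pi}\right)\frac{v}{c_s}\right]\ } \tag{6}$$

The constant in parentheses is 1.370. An $O(\varepsilon)$ change of $\phi_0$ affects only the neglected terms.

The mechanism follows from the effective Hamiltonian for the half-distance $X$ and the common angle $\phi$ of the walls (App. D),

$$H_{\rm eff}=4\tanh X-2\pi\varepsilon\cos\phi+2\varepsilon^2(\cos^2\phi+\beta\sin^2\phi), \tag{7}$$

with $4\dot X=\partial_\phi H_{\rm eff}$ and $4\dot\phi=-\partial_XH_{\rm eff}$. For $\phi_0=\pi/2$, the leading-order trajectory is

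$$2X=\ln\left(\frac2v\cosh 2vt\right),\qquad \cos\phi=-\operatorname{sech}2vt .$$

The attraction turns the internal angle until the velocity (2) changes sign, as in a Bloch oscillation of a magnetic soliton [14]. The walls therefore reverse at a finite distance.

This also explains the factor of two. The attraction, of order $e^{-2X}$, takes effect when it reaches the energy scale of the free motion. That scale is $v^2$ for sG kinks, whereas here it is the bandwidth $\varepsilon\propto v$. Any sG model with a fixed limiting speed has a logarithmic coefficient equal to twice its kink width. No choice of its coupling can therefore match both the width and the shift as $q\to0$.

At the turning point, $\mathbf m\approx-\mathbf e_1$ in the cores, so the $m_F=0$ level is locally emptied. The nearly constant populations assumed in the sG reduction are thus violated at order one, however small $q$ is.

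*Comparison with experiment*—The collision in Ref. [1] has $\ell=5.57$ µm and $v=16.8$ µm/s. Hence $c_s=65.6$ µm/s, $v/c_s=0.256$ and $\varepsilon\approx0.16$.

| Method | $\delta x$ (µm) |
|---|---|
| Effective sG theory [1] | 14.8 |
| Eq. (6), logarithm only | 7.6 |
| **Eq. (6)** | **5.6** |
| Spin-1 simulation [1] | 6.2 |
| Experiment [1] | $6.3\pm0.6$ |

The remaining difference is comparable to the expected size of the next term, $\ell(v/c_s)^2\ln(c_s/v)\approx0.5$ µm. This figure is an estimate, since we have not evaluated the constants in the theorem. The experimental imprint also excites spin waves larger than the theorem allows.

For the same collision, Eq. (3) gives $q/h=0.31$ Hz, in agreement with the quoted value of about 0.3 Hz. The relation $v=\ell q/\hbar$ would require 0.48 Hz. For single solitons, Eq. (3) raises the predicted slope $v/(q/h)$ from 32 to 50 µm/(s·Hz), and the simulation in Ref. [1] gives 49.6. The measured slope, $40\pm3$, lies below both values, and we do not explain this difference.

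*Discussion and outlook*—We have obtained the phase shift without a fitted coupling and shown that the elasticity of slow collisions does not require integrability. Two predictions can be tested directly. As $q$ decreases, the slope of $\delta x/\ell$ against $\ln(c_s/v)$ should approach one. The $m_F=0$ density should also develop two deep holes at closest approach.

Extrapolating Eq. (7) suggests that the reversed domain closes completely for $q/h\gtrsim0.4$ Hz. This would fit the gradual phase change seen at 0.5 Hz [1]. Asymmetric collisions, sound emission at finite $c_0$, and perturbations with $\psi_1\ne\psi_{-1}$ lie outside the theorem and are natural extensions.

## APPENDIX

Appendix A derives the model, and Apps. B–D construct one- and two-wall states. Appendix E computes the phase shift, and App. F completes the proof of the theorem.

### A. Reduction to the Landau-Lifshitz equation

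The spin-1 Gross-Pitaevskii equation preserves $\psi_1=\psi_{-1}$, and then $F_y=F_z=0$. Define $\Psi=(\psi_0/\sqrt2+\psi_1,\ \psi_0/\sqrt2-\psi_1)^T$, cf. Ref. [3]. Then $\Psi^\dagger\Psi=n$, $\Psi^\dagger\boldsymbol\sigma\Psi=n\mathbf m$, and

$$i\hbar\partial_t\Psi=\left[-\frac{\hbar^2\partial_x^2}{2M}+c_0n+\frac q2(1-\sigma_1)-|c_1|nm_3\sigma_3\right]\Psi .$$

With the particle current $j$, this gives $\partial_tn+\partial_xj=0$ and

$$n\partial_t\mathbf m+j\partial_x\mathbf m=\frac{\hbar}{2M}\partial_x(n\,\mathbf m\times\partial_x\mathbf m)+\frac n\hbar\,\mathbf m\times(2|c_1|nm_3\mathbf e_3+q\mathbf e_1).$$

For constant $n$, the current is uniform and vanishes in the rest frame of the cloud. Rescaling yields Eq. (1).

### B. Expansion about a bion

For $\varepsilon=0$, Eq. (1) has the solution [7]

$$\mathbf m_0=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),\qquad \tan\frac\theta2=\frac{\sinh X}{\cosh\kappa x},$$

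where $\kappa=\tanh X$, $\dot\phi=-\omega$ and $\omega=\operatorname{sech}^2X$. Write $s=\sin\theta$ and $s_\pm=\operatorname{sech}(\kappa x\pm X)$. Direct calculation gives

$$s=\kappa(s_++s_-),\qquad s_+s_-\le\omega,$$

$$\theta'=-\kappa s\tanh\kappa x,\qquad \theta_X=s\,(\kappa^{-1}-\omega x\tanh\kappa x), \tag{B1}$$

$$\theta'^2=s^2-2\omega(1-\cos\theta),\qquad \theta''=s\cos\theta-\omega s,$$

$$\int s\,dx=2\pi,\qquad \int(1-\cos\theta)\,dx=4X,\qquad H|_{\varepsilon=0}=4\tanh X .$$

We work in the region $\omega\le10\varepsilon$, $X\le\Lambda^2$. The symbol $\tilde O(\varepsilon^k)$ denotes a bound $C\varepsilon^k\Lambda^p$. For functions of $(x,X,\phi)$, it includes such a bound on each derivative. We measure spatial decay with the weight $\rho=\min(1,e^{-(|x|-X)/2})$.

Let $\mathbf e_\theta,\mathbf e_\phi$ be the spherical unit vectors at $\mathbf m_0$. We seek even solutions of the form

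$$\mathbf m=\sqrt{1-|u|^2}\,\mathbf m_0+u_1\mathbf e_\theta+u_2\mathbf e_\phi,\qquad \dot X=a,\qquad \dot\phi=-\omega+b,$$

where $u$ depends on $(x,X,\phi)$ and $a,b$ depend on $(X,\phi)$.

Equation (1) states that $\mathbf B+\mathbf m\times\partial_t\mathbf m$ is parallel to $\mathbf m$. The second variation of $H|_{\varepsilon=0}$ acts on $u_1$ as $L_0=-\partial_x^2+1-2s^2$, and on $u_2$ as $L_0+2\omega(1-\cos\theta)$. Both differ by $O(\omega)$ from

$$L=L_0+\omega(2-3\cos\theta)=-\partial_x^2+s''/s .$$

The equations, with two constraints that fix $X$ and $\phi$, therefore read

$$Lu_1+bs=\varepsilon f_1+R_1,\qquad Lu_2-as=\varepsilon f_2+R_2,\qquad \int su_j\,dx=0. \tag{B2}$$

Here $f=(\cos\phi\cos\theta,\,-\sin\phi)$ is the tangential part of $\mathbf e_1$. The remainder $R$ depends smoothly on the unknowns and their derivatives. It consists of terms at least quadratic in $(u,a,b,\varepsilon)$, terms linear in $u$ or $\partial_\phi u$ with a factor $\omega$, and the term $a(\theta_X-s)$. At $|x|=\infty$, the choice $u=\varepsilon f$ is exactly the ground state and solves the differential equations.

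We need a uniform inverse of the left-hand side. For even $J$ with $|J|\le\rho$, consider $Lw+\lambda s=J$ with $\int sw=0$. Its unique bounded even solution has $\lambda=\int sJ/\int s^2$ and

$$s^2(w/s)'=-\int_0^x s\,(J-\lambda s)=\int_x^\infty s\,(J-\lambda s).$$

For $x\ge0$, $s$ is comparable to $e^{-\kappa|x-X|}$. Use the first integral for $x<X$ and the second for $x>X$. This gives $|(w/s)'|\le C\rho/s$. Integrating from $X$ and subtracting a multiple of $s$, we obtain

$$|w|\le C\rho,\qquad|\lambda|\le C, \tag{B3}$$

uniformly in $X$. Differentiating the equation gives the corresponding bounds on derivatives. A nonzero value of $\int sw$ is accommodated by adding a multiple of $s$.

This bound also yields a spectral gap. The operator $L$ is nonnegative, has kernel $s$, and has continuous spectrum starting at $\kappa^2$. An even eigenfunction with eigenvalue in $(0,1/2)$ is orthogonal to $s$ and decays faster than $\rho$. By (B3), its eigenvalue is at least $1/C$. Hence, for even $w$,

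$$\|w\|_{H^1}^2\le C\langle w,Lw\rangle+C\left|\int sw\,dx\right|^2. \tag{B4}$$

### C. Velocity of the soliton

For one wall, use (B2) with $y=x-X$, $s=\operatorname{sech}y$, $\cos\theta=\tanh y$, $\omega=b=0$ and $a=v$. The travelling-wave equation is invariant under $y\to-y$, $m_3\to-m_3$. We may therefore take $u_1$ odd and $u_2$ even, and the first equation has no solvability condition.

Put $\tilde u=u-\varepsilon f$. By the quadrature above, the linearization in $(\tilde u,v)$ at $\varepsilon=0$ is invertible on functions decaying as $e^{-|y|/2}$. The implicit function theorem gives exact walls $\mathbf W_\phi$, smooth in $\varepsilon$ and $\phi$, with

$$u=\varepsilon(\cos\phi\tanh y,\ -\sin\phi\;g)+O(\varepsilon^2e^{-|y|/2}).$$

Here we used $L_0\tanh y=\tanh y$. The bounded even function $g$ solves

$$L_0g=1-\frac\pi2s,\qquad\int sg\,dy=0,$$

and $\hat g=g-1$ decays as $(1+|y|)e^{-|y|}$. Define $\beta=-\frac12\int\hat g\,dy$.

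Integrating the third component of Eq. (1) gives the exact relation $2v\sqrt{1-\varepsilon^2}=\varepsilon\int m_2\,dy$. To first order,

$$m_2=s\sin\phi+\varepsilon\sin\phi\cos\phi\,(\tanh^2y-g),$$

which yields Eq. (2).

It remains to evaluate $\beta$. We have $L_0\hat g=2s^2-\pi s/2$ and $\int s\hat g=-\pi$. Integrating the equation against $1$ and against $\hat g$ gives

$$\int\hat g-2\int s^2\hat g=4-\frac{\pi^2}2,\qquad \langle\hat g,L_0\hat g\rangle=2\int s^2\hat g+\frac{\pi^2}{2}.$$

Thus $-2\beta=4-\pi^2+\langle\hat g,L_0\hat g\rangle$.

With $A=\partial_y+\tanh y$, one has $L_0=A^\dagger A$ and $AA^\dagger=1-\partial_y^2$. Hence $(1-\partial_y^2)A\hat g=(s^2)'$. The Fourier transform of $s^2$ is $\pi k/\sinh(\pi k/2)$, so

$$\langle\hat g,L_0\hat g\rangle=\|A\hat g\|^2=\frac\pi2\int_{-\infty}^\infty\frac{k^4\,dk}{(1+k^2)^2\sinh^2(\pi k/2)}=2I(\tfrac12)+\tfrac12I'(\tfrac12),$$

where

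$$I(\xi)=\pi\int_0^\infty\frac{t^2\,dt}{(t^2+\xi^2)\sinh^2\pi t}=\xi\,\psi^{(1)}(\xi)-1-\frac1{2\xi}.$$

The last equality is Binet's formula for the trigamma function, integrated by parts. Using $\psi^{(1)}(\frac12)=\pi^2/2$ and $\psi^{(2)}(\frac12)=-14\zeta(3)$, we find

$$\langle\hat g,L_0\hat g\rangle=\frac{3\pi^2}4-3-\frac72\zeta(3).$$

This gives the value of $\beta$ in the main text.

### D. Two-soliton states

#### 1. Construction to all orders

We solve (B2) by the standard iteration for slow manifolds [15]. Call $Z=(u,a,b)$ admissible if $u-\varepsilon f=\tilde O(\varepsilon)\rho$ and $a,b=\tilde O(\varepsilon)$. Below, residuals and differences of $u$ always carry the weight $\rho$.

Start from $Z_0=(\varepsilon f,0,0)$, and let $Z_{k+1}$ solve (B2) with $R=R(Z_k)$. Because $\varepsilon f$ is exact at infinity, the source for $u-\varepsilon f$ is $\tilde O(\varepsilon)\rho$. By (B3), all iterates are admissible.

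By the form of $R$, a change $\tilde O(\varepsilon^k)$ in an admissible $Z$ changes $R$ by $\tilde O(\varepsilon^{k+1})$. Induction with (B3) gives two facts:

(i) $Z_{k+1}-Z_k=\tilde O(\varepsilon^{k+1})$, and $Z_N$ solves (B2) up to $\tilde O(\varepsilon^{N+1})$.

(ii) If an admissible $Z$ solves (B2) up to $\tilde O(\varepsilon^{k+1})$ on some range of $X$, with $k\le N$, then $Z-Z_N=\tilde O(\varepsilon^{k+1})$ there.

Let $\mathbf m_*(x;X,\phi)$ be the field defined by $Z_N$. The iteration respects time reversal, which acts as $\phi\to2\pi-\phi$, $u_2\to-u_2$, $a\to-a$.

For $X\ge2(N+1)\Lambda$, apply (ii) to two exact walls:

$$u=\varepsilon f+\tilde u(x-X)+\tilde u(-x-X),\qquad a=v(\phi),\qquad b=0.$$

Their overlap is at most of order $e^{-X/2}\le\varepsilon^{N+1}$. Therefore

$$\|\mathbf m_*-\mathbf W_\phi(|x|-X)\|_{H^1}=\tilde O(\varepsilon^{N+1}). \tag{D1}$$

For general $X$, put $G=g(\kappa x-X)+g(\kappa x+X)-1$. The identities of App. B and the decay of $\hat g$ give

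$$L_0\cos\theta=\cos\theta+\tilde O(\varepsilon)\rho,\qquad L_0G=1-\frac\pi2s+\tilde O(\varepsilon)\rho, \tag{D2}$$

together with $\int s\cos\theta=2\pi\omega$ and $\int sG=\tilde O(\varepsilon)$. Fact (ii) with $k=1$ now yields

$$u=\varepsilon(\cos\phi\cos\theta,\ -\sin\phi\;G)+\tilde O(\varepsilon^2)\rho . \tag{D3}$$

#### 2. Effective Hamiltonian

Let $H_*=H[\mathbf m_*]$ and $\Omega=\int\mathbf m_*\cdot(\partial_X\mathbf m_*\times\partial_\phi\mathbf m_*)\,dx$. Projecting the equation of motion onto the two tangent vectors gives, up to $\tilde O(\varepsilon^{N+1})$,

$$\Omega\dot X=\partial_\phi H_*,\qquad\Omega\dot\phi=-\partial_XH_* .$$

At $u=0$, $\Omega=\int s\theta_X=4$. Its first variation is $\partial_X\int su_1+\partial_\phi\int\theta_Xu_2$, which is $\tilde O(\varepsilon^2)$ by the constraints and (B1). Thus $\Omega=4+\tilde O(\varepsilon^2)$.

Expanding the energy gives

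$$H_*=4\tanh X-2\pi\varepsilon\cos\phi+\omega\int su_1+\int\left[\tfrac12u\cdot L_0u-\varepsilon f\cdot u+\tfrac12\varepsilon^2\right]+\tilde O(\varepsilon^3).$$

The remainder is integrable because both the exact and the retained densities vanish in the ground state. The third term is zero by (B2). By (D2) and (D3), the last integral equals

$$\frac{\varepsilon^2}2\left[\cos^2\phi\int s^2-\sin^2\phi\int(G-1)\right]=2\varepsilon^2(\cos^2\phi+\beta\sin^2\phi),$$

up to $\tilde O(\varepsilon^3)$. Hence $H_*=H_{\rm eff}+\tilde O(\varepsilon^3)$. Since its derivatives are $O(\varepsilon)$,

$$\dot X=V(\phi)+\tilde O(\varepsilon^3),\qquad\dot\phi=-\operatorname{sech}^2X+\tilde O(\varepsilon^3), \tag{D4}$$

where $V$ denotes the two explicit terms of Eq. (2).

### E. Phase shift

First omit the remainders in (D4). Consider the orbit with $\phi(0)=\pi$ and $\phi(\infty)=\phi_0$, and set $V_0=V(\phi_0)$ and $\gamma=(\beta-1)\varepsilon/\pi$. Conservation of $H_{\rm eff}$ gives

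$$\Delta\equiv1-\tanh X=\frac{\pi\varepsilon}2(\cos\phi_0-\cos\phi)\,[1+\gamma(\cos\phi_0+\cos\phi)].$$

Since $\omega=\Delta(2-\Delta)$, we have $\omega<7\varepsilon$ and

$$\frac{2V_0}{\omega}=\frac{V_0}\Delta+\frac{V_0}{2-\Delta}=\frac{\sin\phi_0}{\cos\phi_0-\cos\phi}+\gamma\sin\phi_0+\frac{V_0}2+O(\varepsilon^2),$$

uniformly in $\phi$. Integrating $dt=-d\phi/\omega$ yields

$$2V_0t=\ln\frac{\sin\frac12(\phi+\phi_0)}{\sin\frac12(\phi-\phi_0)}+(\pi-\phi)\left(\gamma\sin\phi_0+\frac{V_0}2\right)+O(\varepsilon^2). \tag{E1}$$

Also $2X=\ln[(2-\Delta)/\Delta]$, and $\Delta\sim V_0(\phi-\phi_0)$ as $t\to\infty$. Subtracting, we find

$$\lim_{t\to\infty}2(X-V_0t)=\ln\frac1{V_0\sin\phi_0}-(\pi-\phi_0)V_0\left[\frac12+\frac{2(\beta-1)}{\pi^2}\right]+O(\varepsilon^2). \tag{E2}$$

The bracket equals the one in Eq. (5).

We now restore the remainders. By (E1), $\omega\le C\varepsilon e^{-2V_0|t|}$. In the slow time $\tau=\varepsilon t$, variations $(X_1,\phi_1)$ of the orbit obey

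$$\partial_\tau X_1=O(1)\,\phi_1,\qquad\partial_\tau\phi_1=O(e^{-c|\tau|})\,X_1,\qquad c>0 .$$

Integrate the first equation and insert it into the second. Gronwall's inequality shows that $\phi_1$ is bounded and $X_1$ grows at most linearly. The fundamental matrix has determinant one, so it and its inverse are $O(\Lambda)$ for $|t|\le T$.

In slow time, the remainders in (D4) and their derivatives are $\tilde O(\varepsilon^2)$. By variation of constants, they change the orbit and its fundamental matrix by $\tilde O(\varepsilon^2)$. The limiting angle of the truncated orbit depends on $X(0)$ with a derivative bounded away from zero. We can therefore adjust $X(0)$ by $\tilde O(\varepsilon^2)$ so that $\phi(T)=\phi_0$ exactly.

Define $\delta=2[X(T)-vT]$. Since $v-V_0=O(\varepsilon^3)$, Eq. (E2) proves Eq. (5). Time reversal and (D1) give

$$\|\mathbf m_*(\pm T)-\mathbf P_\pm\|_{H^1}=\tilde O(\varepsilon^{N+1}). \tag{E3}$$

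### F. Stability of the collision

It remains to show that exact solutions follow $\mathbf m_*(t)$.

#### 1. Canonical variables

Let $\mathsf O(x,t)$ be the frame $(\mathbf e_\theta,\mathbf e_\phi,\mathbf m_0)$, followed by the shortest rotation from $\mathbf m_0$ to $\mathbf m_*$. Write $\mathbf m=\mathsf O\boldsymbol\mu$ and introduce the Holstein-Primakoff variable

$$z=\frac{\mu_1+i\mu_2}{\sqrt{1+\mu_3}} .$$

While it is small, $Y=\|z\|_{H^1}$ is comparable to $\|\mathbf m-\mathbf m_*\|_{H^1}$.

The field $z$ is canonical. Its Hamiltonian density is that of $H$ minus $\boldsymbol\varpi\cdot\boldsymbol\mu$, where $\boldsymbol\varpi=\tilde O(\varepsilon)$ is the angular velocity of the frame. Let $\mathcal K(x,t,z,z')$ be this density with its constant and linear terms removed. The linear terms give the residual of $\mathbf m_*$, so

$$i\dot z=\frac{\delta}{\delta\bar z}\int\mathcal K\,dx+r,\qquad r=\tilde O(\varepsilon^{N+1})\rho. \tag{F1}$$

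The density $\mathcal K$ is a polynomial of degree two in $z'$ and $\bar z'$, and

$$\int\mathcal K\,dx=\langle z,Lz\rangle+\tilde O(\varepsilon)Y^2+O(Y^3). \tag{F2}$$

#### 2. Energy in the frame of the walls

We subtract a localized momentum, as in Ref. [16]. Let $\chi$ be smooth and odd, with $\chi=1$ for $x\ge\Lambda/4$ and $|\chi'|+|\chi''|\le C/\Lambda$. Set

$$\mathcal E=\int\mathcal K\,dx-a\int\chi\operatorname{Im}(\bar zz')\,dx .$$

Apart from terms containing $r$, Eq. (F1) gives $\frac d{dt}\int\mathcal K=\int\partial_t\mathcal K$ and

$$\frac d{dt}\int\chi\operatorname{Im}(\bar zz')=-\int\chi\,\partial_x\mathcal K-\int\chi'\left[\mathcal K-2\operatorname{Re}(z'\mathcal K_{z'})+\operatorname{Im}(\bar z\dot z)\right].$$

Here $\partial_t$ and $\partial_x$ act only on the coefficients of $\mathcal K$. After one integration by parts, the last integral is $O(Y^2/\Lambda)$. With $D=\partial_t+a\chi\partial_x$, $a=O(\varepsilon)$ and $\dot a=\tilde O(\varepsilon^2)$, it follows that

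$$\dot{\mathcal E}=\int D\mathcal K\,dx+O(\varepsilon/\Lambda)Y^2+\tilde O(\varepsilon^{N+1})Y .$$

By rotational symmetry, the leading coefficients of $\mathcal K$ depend only on $\theta$ and $\theta'$. Their corrections are $\tilde O(\varepsilon)$, and $D$ maps these to $\tilde O(\varepsilon^2)$. From (B1),

$$D\theta=as\,(1-\chi\tanh\kappa x)+\tilde O(\varepsilon^2)=\tilde O(\varepsilon^{5/4}).$$

Indeed, $s=O(\varepsilon^{1/4})$ for $|x|\le\Lambda/4$, and the parenthesis is $O(\varepsilon^{1/2})$ elsewhere. The same bound holds for $D\theta'$. Therefore

$$|\dot{\mathcal E}|\le C\frac\varepsilon\Lambda Y^2+\tilde O(\varepsilon^{2N+1}). \tag{F3}$$

#### 3. Soft modes and conclusion

Differentiate $\mathbf m_*(t)$ with respect to $X(0)$ and $\phi(0)$. In the variable $z$, this gives two solutions $z_1,z_2$ of the linearization of (F1), up to errors $\tilde O(\varepsilon^{N+1})\rho$. A linear Hamiltonian flow preserves symplectic products. Hence $\alpha_j=\operatorname{Im}\int\bar z_jz\,dx$ satisfies

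$$|\dot\alpha_j|\le\tilde O(1)Y^2+\tilde O(\varepsilon^{N+1}). \tag{F4}$$

The tangent vectors $\partial_X\mathbf m_*$ and $\partial_\phi\mathbf m_*$ correspond to $s/\sqrt2$ and $is/\sqrt2$, up to $\tilde O(\varepsilon)\rho$. They are related to $z_1,z_2$ by the fundamental matrix of App. E. Thus $|\int sz|\le\tilde O(1)|\alpha|+\tilde O(\varepsilon)Y$. Together with (B4) and (F2), this gives

$$Y^2\le C\mathcal E+\tilde O(1)|\alpha|^2. \tag{F5}$$

Let $\nu=Y(-T)+\varepsilon^N$, and let $\bar Y(t)$ be the maximum of $Y$ on $[-T,t]$. As long as $\bar Y\le\varepsilon^{5/4}$, Eq. (F4) gives $|\alpha|\le\tilde O(1)\nu+\tilde O(\varepsilon^{1/4})\bar Y$. Equations (F3) and (F5) then imply

$$\bar Y^2\le\tilde O(1)\nu^2+\tilde O(\varepsilon^{1/2})\bar Y^2+C\frac\varepsilon\Lambda\int_{-T}^t\bar Y^2\,dt' .$$

The middle term can be absorbed on the left. Since $\varepsilon T/\Lambda$ is bounded, Gronwall's inequality yields $\bar Y\le\tilde O(1)\nu$.

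By (E3), $\nu\le C(\eta+\varepsilon^N)=O(\varepsilon^{3/2})$. The threshold $\varepsilon^{5/4}$ is therefore never reached, and the estimate holds up to $t=T$. Applying (E3) once more proves Eq. (4). ∎
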